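# Proof of a columnar spin-Peierls phase in the frustrated square-lattice antiferromagnet with quantum phonons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the spin-½ $J_1$-$J_3$ Heisenberg antiferromagnet on the square lattice, with the nearest neighbor exchange coupled linearly to quantum bond phonons. For every ratio $J_3/J_1$ we prove that sufficiently strong coupling produces a columnar spin-Peierls phase. Exactly four states lie below a gap that is independent of the system size. They are singlets with the symmetries of the four columnar dimer states. Their spin structure factor is bounded at every wave vector, and their dimer correlations have long-range columnar order. The proof rests on a sharp inequality for bond energies, a comparison of all dimer coverings, and a contour expansion. The rigid-lattice problem is not settled here.

PACS numbers: 75.10.Jm, 75.80.+q, 05.50.+q

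---

Spontaneous dimerization of spin-½ antiferromagnets on the square lattice has been debated since the late 1980s. A standard setting is the Hamiltonian

$$
\mathcal H=\sum_{b=(ij)}\big[J_1+g(a_b+a_b^\dagger)\big]\,\mathbf S_i\cdot\mathbf S_j+J_3\sum_{3nn}\mathbf S_i\cdot\mathbf S_j+\Omega\sum_b a_b^\dagger a_b . \tag{1}
$$

Here $b$ runs over nearest neighbor bonds, each carrying an Einstein phonon, and third neighbors are two lattice spacings apart. The rigid $J_1$-$J_3$ model is the case $g=0$.

Large-$N$ and series expansions [1,2] predicted a dimerized phase next to the Néel phase. Leung and Lam [3] diagonalized the rigid model on up to 32 sites. Near $J_3=0.7J_1$ they found three signs of a columnar phase: a spectrum suggesting short-range spin order, low singlets at momenta $(\pi,0)$ and $(0,\pi)$, and an enhanced dimer order parameter. Later calculations favored a spin liquid [4], a plaquette crystal [5], or plaquette and mixed crystals depending on $J_3$ [6]. The pattern on a deformable lattice is also disputed. Stair-like [7], plaquette [8] and columnar [9] distortions have been found for various models and couplings.

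Rigorous results are fewer. Lieb and Nachtergaele [10] treated static distortions of Heisenberg rings. On the square lattice, exact dimer ground states are known for specially designed multispin interactions [11]. Néel order in the unfrustrated rigid model has recently been proved [12], and reflection positivity restricts the possible orders of the $J_1$-$J_2$ model [13]. We know of no proof of a spin-Peierls phase for Eq. (1) at any values of its couplings.

In this letter we establish all three signs of Ref. [3], uniformly in the system size, at strong spin-phonon coupling. We work on an $L\times L$ torus with $N=L^2$ sites and levels $E_0\le E_1\le\cdots$. The observables are those of Ref. [3]:

$$
S(\mathbf q)=\frac1N\sum_{ij}e^{i\mathbf q\cdot(\mathbf r_i-\mathbf r_j)}\langle\mathbf S_i\cdot\mathbf S_j\rangle,
$$

$$
\chi_{dim}=\Big\langle\Big|\frac1N\sum_{\mathbf r}\big[(-1)^{r_x}\mathbf S_{\mathbf r}\cdot\mathbf S_{\mathbf r+\mathbf x}+i(-1)^{r_y}\mathbf S_{\mathbf r}\cdot\mathbf S_{\mathbf r+\mathbf y}\big]\Big|^2\Big\rangle .
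$$

Each bond belongs to exactly one of the four columnar coverings, labeled $\alpha=1,\dots,4$.

**Theorem.** *For any $\kappa,\epsilon>0$ there are positive constants $c,C,\rho_0,L_0$ and an integer $\ell$ with the following property. Suppose that $|J_1|,|J_3|\le\kappa g$, that $0<\Omega\le\rho_0g$, and that $L\ge L_0$ is a multiple of $\ell$.*

*(i) In each of the four lowest eigenstates, $S(\mathbf q)\le Cg^2/\Omega^2$ for all $\mathbf q$.*

*(ii) $E_3-E_0\le C\Omega e^{-cL}$ and $E_4-E_3\ge c\,\Omega$. The four lowest states are singlets. Two have zero momentum and are respectively even and odd under a quarter turn. The others have momenta $(\pi,0)$ and $(0,\pi)$.*

*(iii) In every state in their span, $|\chi_{dim}-9/64|\le\epsilon$. Moreover, the state has probabilities $p_\alpha$ such that, for all bonds $(ij)$ and $(kl)$ more than $\ell$ apart,*

$$
\Big|\langle(\mathbf S_i\cdot\mathbf S_j)(\mathbf S_k\cdot\mathbf S_l)\rangle-\frac9{16}\sum_\alpha p_\alpha\,\mathbf 1[(ij),(kl)\in\alpha]\Big|\le\epsilon . \tag{2}
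$$

The hypotheses hold for any fixed $J_1,J_3,\Omega$ when $g$ is large. They also hold for any fixed $J_1,J_3$ and $g>0$ when $\Omega$ is small. In both cases $g^2/\Omega$ is the largest energy, so the theorem makes no claim about $g=0$.

We first rescale. Let $h_{ij}=-\frac43\mathbf S_i\cdot\mathbf S_j$, which is $1$ on a singlet and $-\frac13$ on a triplet. Put $a_b+a_b^\dagger=3gu_b/2\Omega$, and take $9g^2/8\Omega$ as the unit of energy. Up to a constant, Eq. (1) becomes

$$
H=\sum_bT_b+V(u)-j_1\sum_bh_b-j_3\sum_{3nn}h_{ij},\qquad V(u)=\sum_b\Big(\frac{u_b^2}2-u_bh_b\Big)+\frac N4 . \tag{3}
$$

Here $T_b=-\frac12\omega^2\partial^2/\partial u_b^2$, $\omega=8\Omega^2/9g^2$, and $j_k=(J_k/g)\sqrt{\omega/2}$. Thus $\omega$ is small and $j\equiv|j_1|+|j_3|=O(\sqrt\omega)$.

Below, the constants $c$ and $C$ may change from line to line but never depend on $L$ or $\omega$. Operator inequalities are meant as quadratic forms, and $|A|\le B$ means $-B\le A\le B$.

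The first step shows that $V$ is minimized exactly by dimer coverings. Let $\mathbf u_i\in\mathbb R^4$ list the displacements on the four bonds at site $i$. Let $d(\mathbf u)$ be the distance from $\mathbf u$ to the nearest of the four standard basis vectors.

**Lemma 1.** *On every even torus with $L\ge6$, and for all real $u$,*

$$
V(u)\ge c\sum_id(\mathbf u_i)^2 . \tag{4}
$$

Choosing $u_b=\langle h_b\rangle$ shows that every spin state satisfies $\sum_b\langle\mathbf S_i\cdot\mathbf S_j\rangle^2\le9N/32$, with equality only for dimer coverings.

*Proof.* For $\mathbf u\ge0$, let $\lambda(\mathbf u)$ be the top eigenvalue of the star operator $\sum_{k=1}^4u_kh_{0k}$. By the Lieb-Mattis theorem [14], the top eigenspace is a single spin-$\frac32$ multiplet when all $u_k>0$. By continuity, a top eigenvector of spin $\frac32$ exists for all $\mathbf u\ge0$. Take its component with one flipped spin. Its amplitudes $\xi_0,\dots,\xi_4$ are real, with $\sum\xi_k=0$ and $\sum\xi_k^2=1$. Setting $y_k=\xi_0-\xi_k$ gives

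$$
\langle h_{0k}\rangle=\frac{2y_k^2-1}3,\qquad \sum y_k^2-\frac15\Big(\sum y_k\Big)^2=1 .
$$

This is the singlet monogamy relation of Ref. [15].

Write $y_k=\mu\pm\beta_1\pm\beta_2\pm\beta_3$, using the four sign choices with an even number of minus signs. We may assume $\mu\ge0$. Define $\rho\ge0$ by $3\rho^2=\sum\beta_i^2$. The constraint becomes $\frac45\mu^2+12\rho^2=1$. Also $\sum y_k^2=4\mu^2+12\rho^2$, and

$$
\begin{aligned}
\sum y_k^4&=4\mu^4+72\mu^2\rho^2+96\mu\beta_1\beta_2\beta_3+36\rho^4+16\sum_{i<i'}\beta_i^2\beta_{i'}^2\\
&\le4\mu^4+72\mu^2\rho^2+96\mu\rho^3+84\rho^4 .
\end{aligned}
$$

Using the constraint to make every term quartic, we obtain

$$
1-\sum_k\langle h_{0k}\rangle^2=\frac49\Big(\frac54+\sum y_k^2-\sum y_k^4\Big)\ge\frac{64}{15}\rho^2(\mu-5\rho)^2 . \tag{5}
$$

The left side vanishes only if $\rho=0$ or $y$ is a permutation of $(8\rho,4\rho,4\rho,4\rho)$. The vector $(\langle h_{0k}\rangle)$ is then $(\frac12,\frac12,\frac12,\frac12)$ or a basis vector. Hence $\lambda(\mathbf u)\le\|\mathbf u\|$, with equality only in these five directions.

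Now write $V=\sum_iV_i$, where $V_i=\frac14+\frac12\sum_{b\ni i}(\frac12u_b^2-u_bh_b)$. For $\mathbf u_i=\mathbf u\ge0$, the lowest eigenvalue of $V_i$ is

$$
\tfrac14(\|\mathbf u\|-1)^2+\tfrac12\big(\|\mathbf u\|-\lambda(\mathbf u)\big). \tag{6}
$$

Near $(1,0,0,0)$, put $\mathbf u=(u_1,\mathbf v)$. The term in $\mathbf v$ vanishes to first order on the singlet $(01)$, and the gap is $\frac43u_1$. Since $\mathbf v\ge0$, the Pauli matrices obey $(\sum v_k\boldsymbol\sigma_k)^2\le5\|\mathbf v\|^2$. Second order perturbation theory therefore gives

$$
\lambda\le u_1+\frac{5\|\mathbf v\|^2}{12u_1}+O(\|\mathbf v\|^3).
$$

As $\frac5{12}<\frac12$, expression (6) is at least $c\,d(\mathbf u)^2$ near the basis vectors. The same holds for large $\|\mathbf u\|$.

Call a configuration *mirror-periodic* if $u\ge0$ and neighboring stars are mirror images of each other. It is described by a single $\mathbf u$. Let $e_2(\mathbf u)$ be the lowest eigenvalue of $\frac12(V_i+V_{i+2\mathbf x})$, so that $V\ge Ne_2$.

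Suppose that $e_2$ vanished at $\mathbf u=(\frac12,\frac12,\frac12,\frac12)$. A null vector would be symmetric in the four outer spins of each star. The two stars share an outer spin, so it would be symmetric in all seven. Then $\langle h_{ik}\rangle=\frac12$ for seven sites $k$. This is impossible, because the sum of these seven operators is at most $3$. By compactness, $e_2\ge c\,d^2$ for all $\mathbf u\ge0$.

General configurations are reduced to mirror-periodic ones by reflection, as in Ref. [10]. For real matrices, let $e(A,B;C,D)$ be the lowest eigenvalue of the symmetric operator $A\otimes1+1\otimes B-\sum_kC_k\otimes D_k$. The reflection positivity inequality [16], at zero temperature, reads

$$
2e(A,B;C,D)\ge e(A,A;C,C)+e(B,B;D,D).
$$

Cut the torus into halves along two lines of bond midpoints, and rotate the spins of one half by $\pi$ about the $y$ axis. Each cut bond then has the required form, with $C_k=\sqrt{|u_b|/3}\,(\sigma^x,i\sigma^y,\sigma^z)$ and $D_k=\mathrm{sgn}(u_b)C_k$. The two reflected systems have $|u_b|$ on the cut bonds.

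Consider the function

$$
\Phi(u)=\min\mathrm{spec}\,V(u)-c\sum_id(|\mathbf u_i|)^2,
$$

where absolute values are taken componentwise. It is at least the mean of its two reflected values. For $c<\frac14$ it has a minimizer, and reflections of a minimizer are again minimizers. Reflect at the end of a run of mirror-related columns, doubling the run until it fills the torus. Then do the same for rows. The result is a mirror-periodic minimizer, so $\Phi\ge0$.

Finally let $u_b'=\max(u_b,-\frac13)$. Since $h_b\ge-\frac13$, we have $V(u)\ge V(u')+\frac12\sum(u_b-u_b')^2$. Also $d(\mathbf u_i')\le2d(|\mathbf u_i'|)$. These two facts and $\Phi(u')\ge0$ give Eq. (4). ∎

The next step is to find which covering is selected. To label the coverings, attach an auxiliary two-level system $s_b\in\{0,1\}$ to each bond, and add $\sum_bs_b$ to $H$. This does not change the spectrum below $E_0+1$.

Rotate each auxiliary system by a smooth real rotation depending on $u_b$. Choose it to be the identity for $u_b\le\frac13$ and to exchange the two levels for $u_b\ge\frac23$. The added term becomes $\sum_b(f_b+f_b')$, where

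$$
f_b=\mathbf 1[s_b=1,\,u_b\le\tfrac13]+\mathbf 1[s_b=0,\,u_b\ge\tfrac23],\qquad 0\le f_b'\le\mathbf 1[\tfrac13<u_b<\tfrac23].
$$

Put $v_b=u_b-s_b$. A *dimer* is a bond with $s_b=1$ that touches no other such bond. Let $Q_A$ be the triplet projector of dimer $A$, and let $m$ count the unpaired sites, those in no dimer. Define

$$
\mathcal E=\sum_bv_b^2+\sum_AQ_A+m,
$$

$$
\mathcal V=V+\sum_bf_b-j_1\sum_bh_b-j_3\sum_{3nn}h_{ij}+\frac{j_1N}2 .
$$

Both operators are diagonal in $s$ and $v$.

A dimer, with its share of the constants, contributes $\frac12v_A^2+\frac43(1+v_A+j_1)Q_A$ to $\mathcal V$. For two dimers $A,B$, take $i\in A$ and $i'\in B$ on opposite sublattices and define

$$
F_{AB}=h_{ii'}(1-Q_A)(1-Q_B).
$$

This operator turns two singlets into two triplets, and $F_{AB}^\dagger F_{AB}=\frac13(1-Q_A)(1-Q_B)$. Taking $i,i'$ on the same sublattice reverses its sign. Hence

$$
\mathcal V=\frac43\sum_AQ_A+\frac12\sum_bv_b^2-\sum_{\{A,B\}}t_{AB}(F_{AB}+F_{AB}^\dagger)+\text{rest}. \tag{7}
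$$

Here $t_{AB}$ is the sum of $j_1+v_b$ over the bonds joining $A$ to $B$, minus $j_3$ for each third neighbor link joining them. The rest consists of three kinds of terms:

- the $f_b$;
- terms at unpaired sites, bounded by $C(1+v_b^2)$;
- terms bounded by $C(|v_b|+j)(Q_A+Q_B)$.

We remove the pair creation terms by a local unitary, in the spirit of Ref. [17]. Let $U=U_1U_2U_3$, where

$$
U_k=\exp\Big[\frac38\sum\sin(t_{AB})(F_{AB}-F_{AB}^\dagger)\Big]
$$

and the three sums run over three classes of linked pairs. In the first class, both coordinates of the center of the pair lie within $20$ of $100\mathbb Z$. The second contains the remaining pairs with one coordinate within $10$ of $100\mathbb Z$. The third contains all others.

Each class splits into separated bounded regions, so $U$ has finite range. It also commutes with the group $\Gamma$ generated by the quarter turn about the origin and the translations in $100\mathbb Z^2$. From now on $L$ is a multiple of $100$. We index local terms by plaquettes $x$, sharing each term equally among the plaquettes nearest to its center.

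Expand each local term of $U^\dagger\mathcal VU$ in the finitely many $t_{AB}$ on which it depends. The first order term from $\frac43\sum Q_A$ cancels the pair creation term in Eq. (7). In the state where all dimers are singlets, the second order terms have expectation $-\frac18\sum t_{AB}^2$. Products belonging to two different pairs contribute nothing, because they cannot restore that state. Therefore

$$
U^\dagger\mathcal VU=\frac43\sum_AQ_A+W+\sum_xR_x,\qquad W=\frac12\sum_bv_b^2-\frac18\sum_{\{A,B\}}t_{AB}^2 , \tag{8}
$$

where $R_x$ has a fixed range $r_0$.

Let $\mathcal E_x$, $Q_x$ and $m_x$ be the parts of $\mathcal E$, $\sum Q_A$ and $m$ within that range of $x$. Fix a small $\delta>0$, and always take $\omega$ small depending on $\delta$. The constants $c,C$ will not depend on $\delta$. Call $x$ *singular* if $m_x>0$ or if some $|v_b|$ within its range exceeds $\delta$. Then

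$$
|R_x|\le C(\mathcal E_x+j^2)\ \text{ always},\qquad |R_x|\le C\delta(\mathcal E_x+j^2)\ \text{ if $x$ is not singular}. \tag{9}
$$

The first bound holds because the Taylor remainders beyond first order are $O(t^2)$ for all $t$. For the second, note that a bounded local spin operator with zero expectation on the singlets has expectation $O(\langle Q_x\rangle^{1/2})$ in any state, and that $t^2\langle Q_x\rangle^{1/2}\le|t|(t^2+\langle Q_x\rangle)$. The higher remainders are $O(|t|^3)$. We also note that setting $j_1=j_3=0$ changes $R_x$ by at most $Cj(1+\mathcal E_x)$.

Lemma 1 now gives

$$
U^\dagger\mathcal VU\ge c\,\mathcal E\qquad\text{when }j=0. \tag{10}
$$

To see this, observe that $v_b^2\le C[\mathrm{dist}(u_b,\{0,1\})^2+f_b]$. Every unpaired site is equal or adjacent to a site whose labels do not form a basis vector, and at such a site $d(\mathbf u_i)+\|\mathbf v_i\|\ge1$. So $\mathcal V\ge c(\sum v_b^2+m)$, and this bound is unchanged by $U$. The expansion above also gives $U^\dagger\mathcal VU\ge\sum Q_A-C(\sum v_b^2+m)$. A convex combination of these two bounds is Eq. (10).

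For fixed $s$, the quadratic problem $\sum T_b+W$ separates into groups $G$ of one or two bonds. Two bonds form a group when they join the same two dimers. Let $W_G\ge0$ be the potential of a group minus its minimum, and let $H_G\ge0$ be its oscillator Hamiltonian minus the ground state energy.

If $k\ge1$ bonds join two dimers, their symmetric mode has stiffness $1-k/4\ge\frac12$. All other modes have stiffness $1$. For $k=0,1,2$, the pair therefore lowers the energy by

$$
\frac{t_0^2}{8-2k}+\frac\omega2\Big(1-\sqrt{1-k/4}\Big),
$$

where $t_0$ is $t_{AB}$ at $v=0$. Table I lists all the cases.

**TABLE I.** Pairs of linked dimers.

| Type | Relative position | $k$ | $t_0$ | Energy gain |
|---|---|---|---|---|
| 1 | side by side | 2 | $2j_1$ | $j_1^2+(2-\sqrt2)\omega/4$ |
| 2 | end to end | 1 | $j_1-2j_3$ | $(j_1-2j_3)^2/6+(2-\sqrt3)\omega/4$ |
| 3 | perpendicular | 1 | $j_1-j_3$ | $(j_1-j_3)^2/6+(2-\sqrt3)\omega/4$ |
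| 4 | staggered | 1 | $j_1$ | $j_1^2/6+(2-\sqrt3)\omega/4$ |
| 5 | two $J_3$ links only | 0 | $-2j_3$ | $j_3^2/2$ |
| 6 | one $J_3$ link only | 0 | $-j_3$ | $j_3^2/8$ |

Let $n_1,\dots,n_6$ count these pairs in a dimer covering. Each site has one empty bond along its dimer and two across it. It is also the midpoint of one third neighbor link perpendicular to its dimer, and these are exactly the links in types 5 and 6. Thus

$$
N=2n_2+n_3,\qquad2N=4n_1+n_3+2n_4,\qquad N=2n_5+n_6 .
$$

Eliminating $n_1,n_2,n_5$, we find that the ground state energy of the quadratic problem is a constant plus

$$
\Delta=\Big(\frac{j_1^2+j_3^2}6+\frac{\zeta\omega}2\Big)n_3+\Big(\frac{j_1^2}3+\zeta\omega\Big)n_4+\frac{j_3^2}8\,n_6,\qquad\zeta=\frac{2\sqrt3-2-\sqrt2}8>0 . \tag{11}
$$

The terms in $j_1j_3$ have canceled. In a region without pairs of types 3 and 4, every dimer has only side by side and end to end neighbors, so the covering there is columnar. The columnar coverings have $\Delta=0$. For general $s$, the same count holds with local corrections of size $O(\omega m_x)$.

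Collecting terms and dropping a constant, the transformed Hamiltonian is

$$
H_0+\sum_x(R_x+R_x'),\qquad H_0=\sum_GH_G+\frac43\sum_AQ_A+\Delta . \tag{12}
$$

Here $R_x'$ contains the corrections $O(\omega m_x)$, the nonnegative terms $U^\dagger f_b'U$, and the change in kinetic energy. The two unitaries add a bounded local operator to each $\partial/\partial u_b$, so they change $T_b$ by at most $\sqrt\omega\,T_b+C\omega^{3/2}$.

One more local change of basis, controlled by $s$, makes $H_0$ diagonal in a product basis. Orient each dimer from the even to the odd sublattice, and map its singlet to $\uparrow\uparrow$. Replace the oscillator modes by their occupation numbers $\nu_b$. In a group of two bonds, assign the symmetric mode to the bond on an even row or column. All matrices remain real, and $\Gamma$ acts by permuting the tensor factors.

There are four *reference configurations*, with $s$ columnar and with no triplets or phonons. Let $B_x$ be the square of radius $r$ about $x$, where the fixed number $r$ is large compared with all the ranges above. Let $P_x^\alpha$ project onto reference configuration $\alpha$ in $B_x$, and define

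$$
q_x=1-\sum_\alpha P_x^\alpha,\qquad M_x=\omega q_x+\omega\sum_{b\in B_x}\nu_b+Q_x+m_x,\qquad M=\sum_xM_x .
$$

Equation (11) implies $M\le C(H_0+m)$. Write Eq. (12) as $\sum_xH_x$.

**Lemma 2.** *For small $\delta$ and $\omega<\omega_0(\delta)$, and for every set $I$ of plaquettes,*

$$
|H_x|\le C(M_x+\delta\omega),\qquad\sum_{x\in I}H_x+C\sum_{x\notin I}M_x\ge cM-C\delta\omega|I| . \tag{13}
$$

*Proof.* We use three oscillator estimates, for $b\in G$:

$$
\begin{gathered}
T_b+v_b^2\le C(H_G+\omega),\qquad v_b^2\,\mathbf 1[|v_b|>\delta]\le CH_G+\delta\omega,\\
(W_G-\sqrt\omega)_+\le H_G+\delta\omega .
\end{gathered} \tag{14}
$$

The first holds because the stiffnesses are at least $\frac12$ and the minimum of $W_G$ lies at $v=O(\sqrt\omega)$. For the second, split a vector into its ground state component, whose Gaussian tail is negligible, and a remainder on which $H_G\ge\omega/\sqrt2$. The third says that capping $W_G$ at $\sqrt\omega$ lowers the ground state energy by $o(\omega)$. This holds because the cap tends to infinity in units of the level spacing.

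Put $D_x=m_x+Q_x+\sum v_b^2\mathbf 1[|v_b|>\delta]$, with the sum over the range of $x$. For singular $x$, we have $\mathcal E_x+j^2\le CD_x$. Also $U^\dagger f_b'U\le9v_b^2\mathbf 1[|v_b|>\delta]$. Equations (9) and (14) now give the first inequality in Eq. (13).

For the second, fix $s$ and $v$, and let $Z$ be the set of singular plaquettes. We claim that

$$
\sum_{x\in Z}R_x\ge c\,m-(1-c)\Big[\frac43\sum_AQ_A+\sum_G(W_G-\sqrt\omega)_+\Big]. \tag{15}
$$

Let $\Lambda$ consist of the unpaired sites, dimers and groups within range of $Z$. Let $\mathcal E_\Lambda$ and $Y_\Lambda$ be the parts of $\mathcal E$ and of $\frac43\sum Q_A+\sum W_G$ belonging to $\Lambda$. By the definition of a singular plaquette, $|\Lambda|\le C|Z|\le C\delta^{-2}\mathcal E_\Lambda$.

Apply Eq. (10) to a state that is arbitrary in $\Lambda$, with $v=0$ and singlets outside $\Lambda$. The singular set is still $Z$. By Eq. (9), the other remainders total at most $C\delta\mathcal E_\Lambda$. For small $\delta$ we obtain

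$$
Y_\Lambda+\sum_{x\in Z}R_x\ge c\,\mathcal E_\Lambda
$$

at $j=0$. Restoring $j$ changes the left side by at most $Cj\delta^{-2}\mathcal E_\Lambda$, so the inequality persists for small $\omega$. Since $Y_\Lambda\le C\mathcal E_\Lambda$, it implies $\sum_ZR_x\ge c\,\mathcal E_\Lambda-(1-c)Y_\Lambda$ with a smaller $c$. Replacing $W_G$ by $(W_G-\sqrt\omega)_+$ costs at most $\sqrt\omega|\Lambda|$, which is absorbed in the same way. This proves Eq. (15).

Given $I$, let $v'$ equal $v$ on the groups within range of $I$, and zero elsewhere. Apply Eq. (15) to $v'$. The terms with $x\in I$ are unchanged. The groups set to zero have $W_G=O(\omega)$ and drop out of the right side. The singular terms with $x\notin I$ are at most $CD_x(v')$, and Eq. (14) gives

$$
\sum_{x\notin I}D_x(v')\le C\sum_{x\notin I}M_x+C\delta\omega|I| .
$$

Using the third estimate in Eq. (14) for the groups within range of $I$, we find

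$$
H_0+\sum_{x\in I\cap Z}R_x+C\sum_{x\notin I}M_x\ge c(H_0+m)-C\delta\omega|I| .
$$

Each nonsingular $R_x$ and each $R_x'$ is at least $-C\delta(M_x+\omega)$. The share of $H_0$ at any $x\notin I$ is at most $CM_x$. Since $H_0+m\ge cM$, the second inequality in Eq. (13) follows for small $\delta$. ∎

It remains to deduce the spectrum and the order from Eq. (13). The usual quantum Pirogov-Sinai theorems [17,18] require small off-diagonal terms, whereas ours are of order one near unpaired sites. Yarotsky [19] treated such relatively bounded terms when the classical ground state is unique. We adapt his use of the Schwarz lemma and of blocking to four ground states.

Put $K_x=(M_x+\delta\omega-H_x/C)/\omega$, and from here on measure $M_x$ in units of $\omega$. Up to a constant and the factor $C\omega$, the Hamiltonian is $M-\sum_xK_x$. With $\eta=2\delta$ and a fixed $a\in(0,1)$, Eq. (13) becomes

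$$
0\le K_x\le2M_x+\eta,\qquad\sum_{x\in I}K_x\le(1-a)M+\eta|I| . \tag{16}
$$

The operator $M_x$ is diagonal, vanishes when $q_x=0$, and is at least $1$ otherwise. The sum of $e^{-M_x}$ over configurations in $B_x$ is at most $C$.

**Lemma 3.** *For every $\epsilon>0$ there are $\ell,\tau,n_0$ and $\eta_0>0$ such that the following holds for $\eta\le\eta_0$ and $L=n\ell$ with $n\ge n_0$. The four lowest levels of $M-\sum K_x$ lie within $Ce^{-n/2}$ of each other, and at least $1/(2\tau)$ below the fifth. In any state in their span, and for all $x,y$,*

$$
\Big\langle1-\sum_\alpha P_x^\alpha P_y^\alpha\Big\rangle\le C\epsilon . \tag{17}
$$

*Proof.* We may assume that $\epsilon$ is small. We may also cut off the occupation numbers, so that all operators are matrices. The cutoff preserves Eq. (16), and no constant will depend on it. The low eigenvalues and spectral projections converge as it is removed, because Eq. (16) makes the form norm equivalent to that of $M$.

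Let $\theta=\sqrt\eta$, $K_x'=q_xK_xq_x\ge0$ and $K_x''=K_x-K_x'$. The Cauchy-Schwarz inequality for $K_x$ gives $|K_x''|\le3\theta(M_x+1)$. For small $\theta$, and complex numbers with $|z_x|\le1+a/2$ and $|w_x|\le\theta^{-1/2}$, it follows that

$$
\mathrm{Re}\Big[M-\sum_{x\in I}(z_xK_x'+w_xK_x'')\Big]\ge\frac a4M-4\theta^{1/2}|I| . \tag{18}
$$

Divide the plaquettes into $\ell\times\ell$ blocks $X$, with a block corner at the origin and $\ell$ a large multiple of $100$. Let $X^+$ be the $3\times3$ array of blocks centered on $X$, and let $\hat X=\bigcup_{x\in X}B_x$. Inclusion-exclusion over sets $\mathcal I$ of blocks gives

$$
e^{-\tau(M-\sum K_x)}=\sum_{\mathcal I}\mathcal T_{\mathcal I},\qquad\mathcal T_{\mathcal I}=\sum_{\mathcal J\subset\mathcal I}(-1)^{|\mathcal I\setminus\mathcal J|}\exp\Big[-\tau\Big(M-\sum_{x\in\cup\mathcal J}K_x\Big)\Big].
$$

Insert this expansion and the product basis in each time step of the partition function. A block during one step is a *cube*. Give it the label $\alpha$ if $X^+$ contains no block of $\mathcal I$ and the initial configuration on $\hat X$ is reference configuration $\alpha$. Otherwise call the cube *bad*.

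When $X^+$ contains no block of $\mathcal I$, the configuration on $\hat X$ is conserved during the step. Since the sets $\hat X$ of neighboring blocks overlap, cubes with different labels cannot touch.

Consider one step with prescribed labels and $k\ge1$ bad cubes, and fix a compatible $\mathcal I$. Let $\Pi$ project onto the compatible configurations. It commutes with all operators occurring in $\mathcal T_{\mathcal I}$. Let $k'$ count the bad blocks for which $X^+$ contains no block of $\mathcal I$, so that $k\le9|\mathcal I|+k'$. We claim the trace norm bound

$$
\|\mathcal T_{\mathcal I}\Pi\|_1\le8^k\,e^{-a\tau k'/8}\big(4e^{4\theta^{1/2}\tau\ell^2}\big)^{|\mathcal I|}\Big[\theta^{1/2}+(1+\tfrac a2)^{-\ell/4r}+e^{-a\tau/8}\Big]^{|\mathcal I|/25}, \tag{19}
$$

provided that $\tau$ is large depending on $\ell$ and the bracket is less than one.

To prove it, choose at least $|\mathcal I|/25$ blocks $X\in\mathcal I$ whose arrays $X^+$ are disjoint. For each, multiply all $K_x'$ in $X^+$ by $z$ and all $K_x''$ in $X^+$ by $w$. Also add $(a\sigma/8)P_X$ to every Hamiltonian in $\mathcal T_{\mathcal I}$, where $P_X=\prod_{x\in X^+}(1-q_x)$ and $\sigma\in\{0,1\}$. Write $\mathcal T(z,w,\sigma)$ for the dependence on the parameters of one chosen block. For each chosen block use the identity

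$$
\mathcal T(1,1,0)=[\mathcal T(1,1,0)-\mathcal T(1,0,0)]+[\mathcal T(1,0,0)-\mathcal T(1,0,1)]+\mathcal T(1,0,1). \tag{20}
$$

Each resulting term contains at most $4^{|\mathcal I|}$ exponentials. We bound them by Eq. (18) and the inequality $\|e^{-A}\|_1\le\mathrm{Tr}\,e^{-\mathrm{Re}A}$ [20].

Half of $aM/4$ controls the trace. A nonreference configuration is determined by its nonreference squares $B_x$ and their contents, and these $x$ lie in bad blocks. Hence

$$
\mathrm{Tr}\,\Pi e^{-a\tau M/8}\le4(1+Ce^{-a\tau/8})^{\ell^2k}\le8^k .
$$

The other half gives $e^{-a\tau/8}$ for each of the $k'$ blocks. It gives the same factor for each use of the last term of Eq. (20), since $P_X+\sum_{x\in X^+}M_x\ge1$.

The difference $\mathcal T(1,w,0)-\mathcal T(1,0,0)$ vanishes at $w=0$. The Schwarz lemma therefore supplies a factor $\theta^{1/2}$ for the first term of Eq. (20).

For the middle term, we show that $\mathcal T(z,0,0)-\mathcal T(z,0,1)$ vanishes to order at least $\ell/4r$ at $z=0$. Give each $x\in X^+$ its own variable $z_x$, and consider a monomial of lower degree. Its coefficient cancels by inclusion-exclusion unless it contains some $x\in X$.

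Because the degree is small, some square ring of width $2r+1$ around $X$, inside $X^+$, contains none of its variables. Set all absent variables to zero. Let $P$ be the product of $1-q_x$ over the plaquettes enclosed by the ring. Then $P$ commutes with every remaining term, since it annihilates the $K_x'$ inside the ring and has support disjoint from the $K_x'$ and $K_x''$ outside.

On the range of $P$ the coefficient vanishes, because $K_x'P=0$ for $x\in X$. On the kernel of $P$ we have $P_X=0$, so the coefficient does not depend on $\sigma$. This proves the order of vanishing. Applying the Schwarz lemma to the chosen blocks one after another gives Eq. (19).

Now choose $\ell$ large, then $\tau$ large, then $\theta$ small. After summing over the at most $2^k$ sets $\mathcal I$, Eq. (19) is at most $\epsilon^k$. A step without bad cubes is a rank one projector. Therefore any space-time labeling has weight at most $\epsilon^{\#\text{bad cubes}}$ in absolute value.

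A *contour* $\gamma$ is a connected component of bad cubes, together with the labels touching it. Cubes count as connected when they share any point. Each configuration variable is either fixed by a labeled cube or belongs to a single contour. Within a step, distinct components of bad blocks act on disjoint free variables. So the weight of a labeling is a product of real contour weights $\rho(\gamma)$. These are invariant under block translations, time translations and the quarter turn.

We finish with the Pirogov-Sinai argument for signed weights [21], using $n$, $2n$ or $3n$ time steps. Call a contour *small* if its diameter is less than $n/4$. A small contour has one exterior label $\alpha$, and one label $\beta$ for each interior component $\mathcal A$. Let $\Xi_\alpha(\mathcal A)$ be the sum over configurations of small contours in $\mathcal A$ with exterior label $\alpha$. It equals the partition function of nontouching contours with exterior label $\alpha$ and activities

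$$
\tilde\rho(\gamma)=\rho(\gamma)\prod_{\mathcal A\text{ inside }\gamma}\frac{\Xi_\beta(\mathcal A)}{\Xi_\alpha(\mathcal A)} .
$$

Suppose that $|\tilde\rho(\gamma)|\le\epsilon^{|\gamma|/2}$ for all contours below some diameter. For the gas of these contours, the convergent cluster expansion [22] gives

$$
\big|\ln\Xi_\alpha(\mathcal A)-\phi|\mathcal A|\big|\le|\partial\mathcal A| . \tag{21}
$$

The pressure $\phi$ does not depend on $\alpha$, because the quarter turn permutes the four labels cyclically. Volume terms therefore cancel in the activity of a contour of the next diameter, and $|\tilde\rho(\gamma)|\le(C\epsilon)^{|\gamma|}\le\epsilon^{|\gamma|/2}$. By induction the bound holds for all small contours.

On the torus, Eq. (21) has an additional error $O(e^{-n})$ from clusters of size comparable to $n$. Apply it to the regions between the large contours. Each large contour has at least $n/4$ cubes, so configurations containing one have total relative weight $O(e^{-n})$.

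Let $\varepsilon_i$ be the eigenvalues of $M-\sum K_x$, and put $\lambda_i=\exp(-n\tau\varepsilon_i-\phi n^3)$. We have shown that

$$
\sum_i\lambda_i^{\,k}=4+O(e^{-n}),\qquad k=1,2,3 .
$$

Hence $\sum_i\lambda_i(1-\lambda_i)^2=O(e^{-n})$. The $\lambda_i$ below $\frac12$ have total $O(e^{-n})$, and all others equal $1+O(e^{-n/2})$. There must be exactly four of the latter. This proves the spectral statements.

For Eq. (17), take $n$ steps and insert the diagonal projector $1-\sum_\alpha P_x^\alpha P_y^\alpha$ at time zero. The insertion does not increase the trace norms. It gives zero unless some contour is large, or contains or surrounds one of the two cubes holding $x$ and $y$.

Fix the family of all such contours, and sum over the others using Eq. (21). Forbidding those others to contain or surround the two cubes changes the logarithm by $O(1)$. The family thus has relative weight at most $C\prod_\gamma(C\epsilon)^{|\gamma|}$, and the sum over nonempty families is at most $C\epsilon$. The projector is nonnegative, and each of the four lowest states has Gibbs weight close to $\frac14$. Equation (17) follows. ∎

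*Proof of the theorem.* Choose the accuracy in Lemma 3, then $\delta$, then $\omega$ sufficiently small. One unit of $\omega$ corresponds to the physical energy $\Omega$, so Lemma 3 gives the splitting and the gap in (ii). None of the four states has an auxiliary system excited, since removing the excitation would lower its energy by $1$ in the units of Eq. (3).

To find their symmetries, fix $L$, $J_1/g$ and $J_3/g$, and let $\omega$ decrease to zero. The gap stays open, so the four-dimensional eigenspace varies continuously. Its representation of the spin and lattice symmetries is therefore constant.

We may let $\eta\to0$ along with $\omega$. By Eq. (16), $M-\sum K_x\ge aM-\eta N$. The four reference configurations show that its four lowest eigenvalues are nonpositive. Hence $\langle M\rangle\to0$, and the eigenspace approaches the span of the reference configurations.

In the original variables, these approach the four columnar singlet products, each multiplied by a positive Gaussian. A lattice symmetry preserves the orientation of all $N/2$ singlets or reverses all of them. As $N/2$ is even, it permutes the four states without signs. This permutation representation has the quantum numbers stated in (ii).

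For (i), let $\mathbf S_{\mathbf q}=\sum_ie^{i\mathbf q\cdot\mathbf r_i}\mathbf S_i$. It maps a singlet to states of spin one, which lie above the gap. Thus in each of the four eigenstates

$$
c\,\omega N S(\mathbf q)\le\sum_{\mu=x,y,z}\langle[S^\mu_{-\mathbf q},[H,S^\mu_{\mathbf q}]]\rangle\le C\Big(N+\sum_b\langle|u_b|\rangle\Big)\le CN .
$$

The last step uses $\langle H\rangle\le CN$ and the elastic term in Eq. (3). This proves (i).

For (iii), let the distant bonds $b,b'$ be sides of plaquettes $x,y$. By Eq. (17), a low state $\psi$ is within $C\sqrt\epsilon$ of $\sum_\alpha P_x^\alpha P_y^\alpha\psi$. The operator $U^\dagger h_bU$ conserves $s$, and

$$
\|(U^\dagger h_bU-h_b)P_x^\alpha\|\le C\sqrt\omega,\qquad P_x^\alpha h_bP_x^\alpha=\mathbf 1[b\in\alpha]\,P_x^\alpha .
$$

Therefore

$$
\langle h_bh_{b'}\rangle=\sum_\alpha\mathbf 1[b,b'\in\alpha]\,\langle P_x^\alpha P_y^\alpha\rangle+O(\sqrt\epsilon+\sqrt\omega).
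$$

By Eq. (17), the numbers $\langle P_x^\alpha P_y^\alpha\rangle$ are independent of $x,y$ and sum to one, up to errors $O(\epsilon)$. Choosing the accuracy in Lemma 3 small enough gives Eq. (2). Each columnar covering contains $N/2$ bonds, all with the same phase in $\chi_{dim}$. Summing Eq. (2) over pairs of bonds gives $\chi_{dim}=\frac14\cdot\frac9{16}$ to the required accuracy. ∎

In summary, the $J_1$-$J_3$ antiferromagnet with quantum bond phonons has a gapped columnar spin-Peierls phase for every ratio $J_3/J_1$, including the value $0.7$ singled out in Ref. [3]. No spatial anisotropy, large spin or static approximation for the phonons is needed. The spectrum also distinguishes this phase from its competitors: a plaquette crystal would need a low state at $(\pi,\pi)$, and a mixed crystal would need eight low states.

In the regime treated here the phonons bind the dimers, while exchange and zero-point motion align them through Eq. (11). We have not computed a numerical value for the threshold coupling. Whether the columnar phase extends to $g=0$ at intermediate $J_3$, or first gives way to one of the crystals of Refs. [5,6], remains open.

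---

[1] N. Read and S. Sachdev, Phys. Rev. Lett. **62**, 1694 (1989).

[2] M. P. Gelfand, R. R. P. Singh, and D. A. Huse, Phys. Rev. B **40**, 10801 (1989).

[3] P. W. Leung and N.-W. Lam, Phys. Rev. B **53**, 2213 (1996).

[4] L. Capriotti, D. J. Scalapino, and S. R. White, Phys. Rev. Lett. **93**, 177004 (2004).

[5] M. Mambrini, A. Läuchli, D. Poilblanc, and F. Mila, Phys. Rev. B **74**, 144422 (2006).

[6] W.-Y. Liu, D. Poilblanc, S.-S. Gong, W.-Q. Chen, and Z.-C. Gu, arXiv:2309.13301.

[7] J. Sirker, A. Klümper, and K. Hamacher, arXiv:cond-mat/0111387.

[8] C. H. Aits, U. Löw, A. Klümper, and W. Weber, arXiv:cond-mat/0603576. For the bond phonon model see also C. H. Aits and U. Löw, arXiv:cond-mat/0306745.

[9] F. Ferrari, R. Valentí, and F. Becca, arXiv:2105.02244.

[10] E. H. Lieb and B. Nachtergaele, Phys. Rev. B **51**, 4777 (1995).

[11] C. D. Batista and S. A. Trugman, Phys. Rev. Lett. **93**, 217202 (2004); A. Gellé, A. M. Läuchli, B. Kumar, and F. Mila, Phys. Rev. B **77**, 014419 (2008).

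[12] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer, and E. Khalaf, arXiv:2611.03241.

[13] Y. Zhang and N. Paul, arXiv:2612.29534.

[14] E. H. Lieb and D. C. Mattis, J. Math. Phys. **3**, 749 (1962).

[15] A. Kay, D. Kaszlikowski, and R. Ramanathan, Phys. Rev. Lett. **103**, 050501 (2009).

[16] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[17] N. Datta, R. Fernández, J. Fröhlich, and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).

[18] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996).

[19] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006). The blocking idea goes back to T. Kennedy and H. Tasaki, Commun. Math. Phys. **147**, 431 (1992).

[20] R. Bhatia, *Matrix Analysis* (Springer, New York, 1997), Sec. IX.3.

[21] C. Borgs and J. Z. Imbrie, Commun. Math. Phys. **123**, 305 (1989).

[22] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
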